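\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{epigraph}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{A short proof that Yaglom limits can depend\\ on the starting state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foley and McDonald showed that a killed random walk on the integers, the
hub-and-two-spoke model, has a different Yaglom limit from every starting
state. We give a short, self-contained proof of their theorem. The $n$-step
transition probabilities are averages of two explicit sine waves. As $n$ grows
the average concentrates at frequency zero, where it becomes the Yaglom limit.
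The argument treats all parities at once and needs no asymptotic formula for
the transition or survival probabilities.
\end{abstract}

\epigraph{In my beginning is my end.}{T.~S.~Eliot, \emph{East Coker}}

\section{Introduction}

A casino has two rooms with a lobby between them. In either room, a gambler
wins a dollar with probability $b<1/2$ at each play and otherwise loses one.
When she is down to her last dollar, she must bet it in the lobby at the same
odds. If she loses, she is ruined. If she wins, a fair coin decides the room in
which she continues. Where should we look for her, \emph{given that she is
still playing after a very long time}?

With only one room, Seneta and Vere-Jones~\cite{SVJ} found the limiting
conditional distribution of her fortune, called the Yaglom limit. Apart from
parity, it does not depend on how much she started with. With two rooms, one
might expect the coin tosses to erase the initial state as well. Foley and
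McDonald~\cite{FM} proved that they do not: every starting state has its own
limit.

Their proof imports from~\cite{SVJ} the asymptotics of the transition
probabilities and of the ruin time in the one-room problem. It sums the latter
to estimate the survival probability, and it uses a reflection argument to
obtain the limit from even states to even states. The other three parity cases
rest on general propositions about periodic chains and on a classification of
harmonic functions.

We replace all of this by one observation. If, after clearing a denominator, each
of the four integers $1+|x|$, $1+|y|$, $x$, $y$ in the limit is replaced by the
sine of $\theta$ times that integer, the result is an eigenfunction of the
transition matrix. Averaging over $\theta$ gives the exact $n$-step transition
probability from $x$ to $y$, and for large $n$ only small $\theta$ matters. The
rate at which the probabilities decay is never computed, because it cancels.

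Section~\ref{sec:model} states the theorem, and Section~\ref{sec:proof}
contains the whole proof, which uses only calculus and dominated convergence.
Section~\ref{sec:more} records some consequences that the proof does not need.
Earlier work, including the classical spectral method that we rely on, is
discussed in Section~\ref{sec:lit}.

\section{The hub-and-two-spoke model}\label{sec:model}

Fix $0<b<1/2$ and $a=1-b$. The chain $X_0,X_1,\dots$ moves on $S=\ZZ$ until it
is absorbed. State $0$ is the lobby, and for $k\geq1$ the states $\pm k$
represent a fortune of $k+1$ dollars in one room or the other. The nonzero
entries of the transition matrix $K$ on $S$ are
\[
K(0,\pm1)=\frac b2,\qquad
K(\pm k,\pm(k+1))=b,\qquad
K(\pm k,\pm(k-1))=a\qquad(k\geq1).
\]
Absorption happens only from $0$, with probability $a$. Writing
$K^n(x,A)=\sum_{y\in A}K^n(x,y)$, we have
\[
\P_x\{X_n=y\mid X_n\in S\}=\frac{K^n(x,y)}{K^n(x,S)}.
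\]

Let $S_0=2\ZZ$ and $S_1=2\ZZ+1$. Put $\rho=2\sqrt{ab}$ and $r=\sqrt{b/a}$. Both
lie in $(0,1)$, and
\begin{equation}\label{eq:r}
ar=b/r=\rho/2.
\end{equation}
Let $m(0)=2$ and $m(y)=1$ for $y\neq0$, and define
\begin{equation}\label{eq:pi}
\pi_x(y)=\frac{1-\rho}{2a}\,m(y)\,r^{|y|}
\left(1+|y|+\frac{xy}{1+|x|}\right)
\qquad\text{for }x,y\in\ZZ.
\end{equation}
For $y>0$, this is strictly increasing in $x$, so no two of the $\pi_x$ are
equal.

\begin{theorem}[Foley and McDonald~\cite{FM}]\label{thm:main}
The matrix $K$ is irreducible with period $2$. For every $x\in\ZZ$, $\pi_x$ is
a probability distribution with
\begin{equation}\label{eq:masses}
\pi_x(S_0)=\frac1{1+\rho},\qquad \pi_x(S_1)=\frac{\rho}{1+\rho},
\end{equation}
and it is the periodic Yaglom limit from $x$. That is, for $j\in\{0,1\}$ and
$y\in S_j$,
\begin{equation}\label{eq:yaglom}
\frac{K^n(x,y)}{K^n(x,S)}\to\frac{\pi_x(y)}{\pi_x(S_j)}
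\qquad\text{as $n\to\infty$ with $x+n\in S_j$.}
\end{equation}
\end{theorem}

\begin{remark}
The four choices for the parities of $x$ and $y$ in \eqref{eq:yaglom} are the
four limits listed separately in~\cite{FM}.
\end{remark}

\section{Two sine waves that yield all four limits}\label{sec:proof}

\subsection{An exact formula}

Define
\[
g_\theta(x,y)=\sin\bigl((1+|x|)\theta\bigr)\sin\bigl((1+|y|)\theta\bigr)
+\sin(x\theta)\sin(y\theta).
\]

\begin{lemma}\label{lem:exact}
If $n\geq0$ and $n+x+y$ is even, then
\begin{equation}\label{eq:exact}
K^n(x,y)=\frac2\pi\,m(y)\,r^{|y|-|x|}
\int_0^{\pi/2}(\rho\cos\theta)^n\,g_\theta(x,y)\,d\theta.
\end{equation}
\end{lemma}

\begin{proof}
For integers $k,\ell$ of the same parity,
$\frac4\pi\int_0^{\pi/2}\sin k\theta\,\sin\ell\theta\,d\theta
=\ind{k=\ell}-\ind{k=-\ell}$. Hence, when $x+y$ is even,
\[
\frac4\pi\int_0^{\pi/2}g_\theta(x,y)\,d\theta
=\ind{|x|=|y|}+\ind{x=y}-\ind{x=-y}
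=\frac{2}{m(y)}\ind{x=y},
\]
which is \eqref{eq:exact} for $n=0$.

Next, let $u(x)$ be either $\sin((1+|x|)\theta)$ or $\sin(x\theta)$, and let
$f(x)=r^{-|x|}u(x)$. By \eqref{eq:r} and the identity
$\sin(t-\theta)+\sin(t+\theta)=2\cos\theta\sin t$,
\begin{align*}
Kf(x)&=\frac\rho2\,r^{-|x|}\bigl(u(x-1)+u(x+1)\bigr)=\rho\cos\theta\,f(x)
\qquad\text{for }x\neq0,\\
Kf(0)&=\frac\rho4\bigl(u(-1)+u(1)\bigr)=\rho\cos\theta\,f(0),
\end{align*}
where the last equality reads $\frac\rho2\sin2\theta=\rho\cos\theta\sin\theta$
for the first choice of $u$ and $0=0$ for the second. Thus $K$ multiplies the
function $x\mapsto r^{-|x|}g_\theta(x,y)$ by $\rho\cos\theta$. Since
$K^{n+1}(x,y)=\sum_{z=x\pm1}K(x,z)K^n(z,y)$, the lemma follows by induction.
\end{proof}

\subsection{The periodic Yaglom limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu_n$ be the probability measure on $(0,\pi/2]$ with density proportional
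to $\theta^2\cos^n\theta$, and let
$c_n=\frac2\pi\int_0^{\pi/2}\theta^2(\rho\cos\theta)^n\,d\theta$. For $n+x+y$
even, Lemma~\ref{lem:exact} says that
\[
\frac{K^n(x,y)}{c_n}
=m(y)\,r^{|y|-|x|}\int\frac{g_\theta(x,y)}{\theta^2}\,\mu_n(d\theta).
\]
The measures $\mu_n$ concentrate at $0$. Indeed, for $0<\varepsilon<\pi/2$,
comparison with the interval $(0,\varepsilon/2]$ gives
$\mu_n[\varepsilon,\pi/2]\leq
(\pi/\varepsilon)^3\bigl(\cos\varepsilon/\cos(\varepsilon/2)\bigr)^n\to0$.
Since $|\sin t|\leq|t|$, the integrand is at most $2(1+|x|)(1+|y|)$ in absolute
value, and it tends to $(1+|x|)(1+|y|)+xy$ as $\theta\to0$. Therefore, as
$n\to\infty$ with $n+x+y$ even,
\begin{equation}\label{eq:limit}
\frac{K^n(x,y)}{c_n}\to C_x\,\pi_x(y),
\qquad\text{where } C_x=\frac{2a}{1-\rho}(1+|x|)\,r^{-|x|},
\end{equation}
and for all such $n$,
\begin{equation}\label{eq:bound}
0\leq\frac{K^n(x,y)}{c_n}\leq4(1+|x|)\,r^{-|x|}\,(1+|y|)\,r^{|y|}.
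\end{equation}
Every step changes parity, so $K^n(x,S)=K^n(x,S_j)$ when $x+n\in S_j$. The
bound \eqref{eq:bound} is summable in $y$, so dominated convergence gives
$K^n(x,S)/c_n\to C_x\,\pi_x(S_j)$ along these $n$. Also $\pi_x>0$, because
$|xy|/(1+|x|)\leq|y|$. Dividing \eqref{eq:limit} by this limit proves
\eqref{eq:yaglom}.

For \eqref{eq:masses}, pair $y$ with $-y$ in \eqref{eq:pi}, which cancels the
term in $xy$:
\[
\pi_x(S_0)\pm\pi_x(S_1)
=\frac{1-\rho}{a}\sum_{k\geq0}(k+1)(\pm r)^k
=\frac{1-\rho}{a(1\mp r)^2}
=\frac{1-\rho}{1\mp\rho}.
\]
Solving these two equations gives \eqref{eq:masses} and $\pi_x(S)=1$. Finally,
all steps between neighbors have positive probability and there are no other
steps in $S$, so $K$ is irreducible with period $2$.
\end{proof}

\begin{remark}
The proof shows why the starting state is remembered. Each eigenvalue
$\rho\cos\theta$ has an even and an odd eigenfunction, and both vanish to the
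same order at $\theta=0$. Neither dominates, so the limiting kernel
$(1+|x|)(1+|y|)+xy$ has rank two. With a single spoke only the first product is
present, and its factor $1+|x|$ disappears on conditioning.
\end{remark}

\section{Consequences}\label{sec:more}

\subsection{Quasi-stationarity and the aperiodic example}

The convergence parameter $R$ of $K$ is the radius of convergence of
$G(z)=\sum_{n}K^n(0,0)z^n$, and $K$ is \emph{$R$-transient} if $G(R)<\infty$. A
probability distribution $\sigma$ with $\sigma K=\rho\sigma$ is a
\emph{$\rho$-invariant quasi-stationary distribution}. The following properties
of the example were also established in~\cite{FM}.

\begin{proposition}
The matrix $K$ is $R$-transient with $R=1/\rho$, and every $\pi_x$ is a
$\rho$-invariant quasi-stationary distribution. The restriction of $K^2$ to
$S_0$ is irreducible and aperiodic, and it has a different Yaglom limit from
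every starting state.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:exact}, for $z>0$,
\[
G(z)=\frac4\pi\int_0^{\pi/2}\sin^2\theta
\sum_{n\geq0}(z\rho\cos\theta)^{2n}\,d\theta .
\]
This equals $2$ at $z=1/\rho$ and is infinite for $z>1/\rho$.

Next, $c_{n+1}/c_n=\rho\int\cos\theta\,\mu_n(d\theta)\to\rho$. Divide
$K^{n+1}(x,y)=\sum_{v=y\pm1}K^n(x,v)K(v,y)$ by $c_n$, and let $n\to\infty$ with
$n+1+x+y$ even. By \eqref{eq:limit}, $\rho\,\pi_x(y)=\pi_xK(y)$.

Finally, $K^2(x,x)$ and $K^2(x,x\pm2)$ are positive. By
Theorem~\ref{thm:main}, the Yaglom limit of $K^2$ from $x\in S_0$ is
$(1+\rho)\pi_x$ restricted to $S_0$, and $\pi_x(2)$ is strictly increasing in
$x$.
\end{proof}

\subsection{Domains of attraction}

The bound \eqref{eq:bound} is explicit in $x$, so the same proof allows a random
starting state. For $\xi\in[-1,1]$, let $\sigma_\xi$ be given by \eqref{eq:pi}
with $x/(1+|x|)$ replaced by $\xi$.

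\begin{proposition}\label{prop:doa}
Suppose that $X_0\in S_i$ almost surely for some $i\in\{0,1\}$, and that
$\E[(1+|X_0|)r^{-|X_0|}]<\infty$. Let
\[
\xi=\frac{\E[X_0\,r^{-|X_0|}]}{\E[(1+|X_0|)\,r^{-|X_0|}]}.
\]
Then, for $j\in\{0,1\}$ and $y\in S_j$,
\[
\P\{X_n=y\mid X_n\in S\}\to\frac{\sigma_\xi(y)}{\sigma_\xi(S_j)}
\qquad\text{as $n\to\infty$ with $i+n\in S_j$.}
\]
\end{proposition}

\begin{remark}
The subsection ``Domain of attraction paradox'' in the arXiv version
of~\cite{FM} gives $\xi=\E[X_0/(1+|X_0|)]$ for finitely supported $X_0$. That
value describes the average of the laws $\P_x\{X_n\in\cdot\mid X_n\in S\}$
over the initial distribution. Conditioning the chain itself also reweights the
starting states by their chances of survival, and then the paradox disappears.
For example, if $b=1/5$ and $X_0$ has law $K^2(6,\cdot)$,
Proposition~\ref{prop:doa} gives $\xi=6/7$. The limit is thus $\pi_6$, as the
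Markov property requires. This point has no bearing on Theorem~\ref{thm:main}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:doa}]
Let $A\subset S_j$. By \eqref{eq:limit}, \eqref{eq:bound} and dominated
convergence in the pair $(x,y)$, along the stated values of $n$,
\[
\frac{\P\{X_n\in A\}}{c_n}\to\E[C_{X_0}\pi_{X_0}(A)]
=\E[C_{X_0}]\,\sigma_\xi(A).
\]
The equality holds because $\sigma_\xi$ is affine in $\xi$. Take $A=\{y\}$ and
$A=S_j$, and divide.
\end{proof}

\section{Literature}\label{sec:lit}

The model, the formula \eqref{eq:pi} and Theorem~\ref{thm:main} are due to
Foley and McDonald~\cite{FM}. They build on the one-spoke walk of Seneta and
Vere-Jones~\cite{SVJ}, and they point out that their model is close to an
example of Kesten~\cite{Kesten} in which state-dependent holding probabilities
prevent the Yaglom limit from existing. The two terms of $g_\theta$ are the
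spectral counterparts of the two one-spoke kernels into which~\cite{FM} splits
$K^n$ by reflection. In a companion paper, Foley and McDonald~\cite{FM2} obtain
start-dependent Yaglom limits for a class of nearest-neighbor chains by way of
the space-time Martin boundary. That approach is more general than ours and
requires much more machinery.

The method behind Lemma~\ref{lem:exact} is classical. Sine expansions for the
gambler's ruin problem appear in Feller~\cite[Chapter~XIV]{Feller}. Karlin and
McGregor~\cite{KM} gave the spectral representation of birth-death chains,
including chains on $\ZZ$, and \eqref{eq:exact} is a formula of their type. De
la Iglesia and Juarez~\cite{IJ} compute such representations for chains on
several half-lines joined at a point, without killing.

Reading limits off the edge of the spectrum is also an established idea. Van
Doorn and Schrijner~\cite{vDS} use the Karlin--McGregor representation to obtain
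ratio limits and limiting conditional distributions on a half-line. Recently,
Pollett~\cite{Pollett} proved a spectral-edge theorem that gives rank-one
asymptotics for birth-death processes. He also discusses multichannel spectral
representations, and he shows that a killed walk on a homogeneous tree has a
limiting kernel of higher rank, although that walk has no proper Yaglom limit.

Our contribution is to notice that for the hub-and-two-spoke model the spectral
formula can be written down and checked in a few lines, and that it carries the
summable bound \eqref{eq:bound} with it. We do not know of an earlier proof of
Theorem~\ref{thm:main} along these lines. None of the results cited in this
section is used in the proof.

\end{document}
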